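\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exotic spheres, Dehn twists and real loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dimitroglou Rizell and Evans that reparametrising a Lagrangian sphere can produce noncontractible families of Dehn twists, both in $T^*S^n$ and in the $A_m$-Milnor fibres. The proof uses no Lefschetz fibrations. It rests on the fact that the Milnor fibre is cut out of $\CC^{n+1}$ by a real polynomial, so that its real locus already lies in the zero-section of $T^*\RR^{n+1}$. The same argument applies to other affine hypersurfaces defined over $\RR$.
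\end{abstract}

\maketitle

\section{Introduction}

The model Dehn twist $\tau$ of $T^*S^n$ entered symplectic topology through Arnol'd's study of the monodromy of a node \cite{Arnold}. It can be copied into a Weinstein neighbourhood of any Lagrangian embedding $\ell\colon S^n\to X$, giving an element $\tau_\ell$ of the group $\Symp^c(X)$ of compactly-supported symplectomorphisms. Up to homotopy, and also in families, the result depends only on $\ell$.

For $\phi\in\Diff(S^n)$, let $\hat\phi$ be the cotangent lift covering $\phi$ and put $\tau_\phi=\hat\phi\,\tau\,\hat\phi^{-1}$. Then $\tau_{\ell\circ\phi}$ is the copy of $\tau_\phi$ in the neighbourhood of $\ell$. Dimitroglou Rizell and Evans \cite{DRE} discovered that this dependence on $\phi$ can be homotopically essential. The purpose of this paper is to give a simpler proof of their theorem.

\begin{dfn}
Let $\Lambda$ be a fixed fibre of $T^*S^N$. A homotopy $N$-sphere belongs to $\mathcal L_N$ if it is diffeomorphic to a Lagrangian submanifold of $T^*S^N$ whose intersection with $\Lambda$ is a single transverse point.
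\end{dfn}

\begin{dfn}
Represent $\alpha\in\pi_k(\Diff(S^n))$, $k\geq0$, by a family $\phi_s$, $s\in S^k$, which is the identity at the base point $s_0$. Put $N=n+k+1$ and $\Phi(y,s)=(\phi_s(y),s)$. Cutting $S^N=\partial(D^{n+1}\times D^{k+1})$ along $S^n\times S^k$ and regluing by $\Phi$ produces the homotopy sphere
\[S^N_\alpha=(D^{n+1}\times S^k)\cup_\Phi(S^n\times D^{k+1}).\]
\end{dfn}

\begin{dfn}
Put $g(t)=t(t-1)\cdots(t-m)$. The $A_m$-Milnor fibre is
\[A^n_m=\{g(z_0)+z_1^2+\dots+z_n^2=0\}\subset\CC^{n+1},\]
with the restriction of the standard symplectic form. Its standard matching spheres are
\[L_a=\bigl\{z: z_0\in[a-1,a],\ (z_1,\dots,z_n)\in\sqrt{-g(z_0)}\,S^{n-1}\bigr\},\qquad a=1,\dots,m,\]
where $S^{n-1}\subset\RR^n$ is the unit sphere.
\end{dfn}

\begin{mainthm}[Dimitroglou Rizell--Evans]\label{thm:A}
Suppose that $S^N_\alpha\notin\mathcal L_N$.
\begin{enumerate}
\item The class of $s\mapsto\tau^{-1}\tau_{\phi_s}$ in $\pi_k(\Symp^c(T^*S^n))$ is nontrivial.
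\item For every $m\geq1$ and every parametrisation $\ell$ of one of the spheres $L_a$, the class of $s\mapsto\tau_\ell^{-1}\tau_{\ell\circ\phi_s}$ in $\pi_k(\Symp^c(A^n_m))$ is nontrivial.
\end{enumerate}
\end{mainthm}

\begin{rmk}
It is deduced in \cite{DRE} from \cite{Abouzaid,AK,ES} that every member of $\mathcal L_N$ bounds a parallelisable manifold. This supplies examples for the theorem, and plays no part in its proof.
\end{rmk}

\begin{rmk}
Lifting $\phi$ by pullback, as in \cite{DRE}, replaces $\alpha$ by its inverse. This does not change $S^N_\alpha$ as an unoriented manifold. As usual, families are smooth in their parameters, and a compact family in $\Symp^c$ is supported in one compact set.
\end{rmk}

We say that $X\subset\CC^{n+1}$ is a \emph{hypersurface defined over $\RR$} if $X=f^{-1}(0)$, where $f$ is a polynomial with real coefficients and $0$ is a regular value of $f$. Its \emph{real locus} $X_\RR=X\cap\RR^{n+1}$ is Lagrangian. Theorem~\ref{thm:A} will follow from a more general statement.

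\begin{mainthm}\label{thm:B}
Let $X\subset\CC^{n+1}$ be a hypersurface defined over $\RR$, and let $K$ be a compact component of $X_\RR$ with $H^1(K;\RR)=0$. Let $\ell\colon S^n\to X$ be a Lagrangian embedding which meets $K$ transversely in exactly one point. If $S^N_\alpha\notin\mathcal L_N$, then the class of $s\mapsto\tau_\ell^{-1}\tau_{\ell\circ\phi_s}$ in $\pi_k(\Symp^c(X))$ is nontrivial.
\end{mainthm}

\subsection{Relation to earlier work}

The overall strategy is that of \cite{DRE}. The family of twists reparametrises a second Lagrangian, and the suspension of a nullhomotopy is then grafted into the zero-section of $T^*S^N$. The idea of watching the parametrisation of a cotangent fibre goes back to Keating's argument in \cite[Section 5]{SeidelExotic}. Section~\ref{sec:normal} and Lemma~\ref{lma:action} below are versions of steps in \cite[Section 3]{DRE}.

What is new is the passage from the Milnor fibre to $T^*S^N$. In \cite{DRE} one stabilises a Lefschetz fibration on $T^*S^{n+1}$ until its fibre is $A^n_m$, recognises the zero-section as a matching sphere and a cotangent fibre as a thimble, and trivialises the fibration near the skeleton of $A^n_m$. One also needs the matching spheres to be conjugate under symplectomorphisms. We replace all of this by the inclusions
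\[X\subset\CC^{n+1}=T^*\RR^{n+1}\subset T^*S^{n+1}.\]
The real locus lies in the zero-section, and the fibre over $\infty$ is missed automatically. The defining polynomial supplies Darboux coordinates normal to $X$. Since nothing about the topology of $X$ is needed, Theorem~\ref{thm:B} comes at no extra cost.

Related results are known by other methods. Ekholm, Kragh and Smith \cite{EKS} distinguish parametrisations of the zero-section up to Hamiltonian isotopy. Porcelli and Smith use Floer homotopy theory to find exotic twists on further affine varieties \cite[Section 2.3]{PS1} and to constrain Hamiltonian monodromy \cite[Section 2.2]{PS2}, with restrictions on the dimension. We use none of these results, and no result of \cite{DRE}.

\section{Preliminaries}

On $\CC^{n+1}$ we use $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega=d\lambda$. The Hamiltonian vector field of $H$ is defined by $\omega(V_H,\cdot)=dH$. Throughout this section $X=f^{-1}(0)$ is a hypersurface defined over $\RR$. Note that $\lambda$ vanishes on $X_\RR$.

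\subsection{Lagrangian suspension}

The next lemma is the usual suspension construction (see \cite{ALP}) with several parameters. We bend the suspension away from the real locus, so that it cannot hit the other components of $X_\RR$.

\begin{lma}\label{lma:susp}
Let $K$ be a compact component of $X_\RR$ with $H^1(K;\RR)=0$. Let $j_q\colon K\to X$, $q\in\RR^{k+1}$, be Lagrangian embeddings with $j_q(K)=K$ for $|q|\geq1$. Then there is a Lagrangian embedding
\[J\colon K\times\RR^{k+1}\to X\times\CC^{k+1},\qquad J(y,q)=\bigl(j_q(y),\,q+ip(y,q)\bigr),\]
such that $p\neq0$ where $|q|\leq1$ and $p=0$ where $|q|\geq2$.
\end{lma}

\begin{proof}
Put $j(y,q)=j_q(y)$. Each $j_q^*\lambda$ is closed, so it has a unique primitive $h(\cdot,q)$ vanishing at a chosen point of $K$. Hence
\[j^*\lambda=dh+c\cdot dq\]
for a function $c\colon K\times\RR^{k+1}\to\RR^{k+1}$. Where $|q|\geq1$ we have $j^*\lambda=0$, so $h$ and $c$ vanish there. Choose a function $F(q)$, supported in $\{|q|<2\}$, which on the unit ball is linear with slope greater than $\max|c|$. Then $p=c+\nabla F$ has the two stated properties. The map $J$ is an embedding because each $j_q$ is one. It is Lagrangian because $J^*(\lambda-p\cdot dq)=d(h-F)$.
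\end{proof}

\subsection{Open symplectic embeddings in $\CC^{n+1}$}

Write $X(r)=X\cap\{|z|<r\}$ and $\Delta(r)=\{w\in\CC:|w|<r\}$.

\begin{prp}\label{prp:emb}
For every $r>0$ there is an open symplectic embedding
\[\iota\colon X(r)\times\Delta(r)\to\CC^{n+1}\]
such that $\iota(z,w)$ is real if and only if $z$ and $w$ are both real.
\end{prp}

\begin{proof}
We first embed $X(r)\times\Delta(\eta)$ for a small $\eta>0$, by the device used in \cite[\S43]{ArnoldBook} to prove Darboux's theorem. Put $P=\im f$. The Cauchy--Riemann equations give $V_P=\nabla\re f$. This vector field is transverse to $\{\re f=0\}$ along $X$. It is tangent to $\RR^{n+1}$, because $\re f$ is invariant under complex conjugation.

Near the closure of $X(r)$, define a function $Q$ by requiring that $Q=0$ on $\{\re f=0\}$ and $dQ(V_P)=1$. The Poisson bracket of $Q$ and $P$ is constant, so the local flows $u_t$ of $V_P$ and $v_t$ of $-V_Q$ commute. The first increases $Q$ at unit speed and preserves $P$. The second increases $P$ at unit speed and preserves $Q$. For small $\eta$, define
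\[\iota_0\colon X(r)\times\Delta(\eta)\to\CC^{n+1},\qquad \iota_0(z,q+ip)=u_qv_p(z).\]
Then $Q\circ\iota_0=q$ and $P\circ\iota_0=p$, so $\iota_0$ is injective. The form $\iota_0^*\omega$ restricts to $\omega|_X$ on each slice $X(r)\times\{w\}$, and its contractions with $\partial_q$ and $\partial_p$ are $dp$ and $-dq$. It therefore equals $\omega|_X+dq\wedge dp$. If $\iota_0(z,q+ip)$ is real then $p=0$, since $P$ vanishes on $\RR^{n+1}$. Finally, $\iota_0(z,q)=u_q(z)$ is real exactly when $z$ is.

To enlarge the disc, we rescale. The Liouville field $Z$ of $\lambda|_X$ is the orthogonal projection of $z/2$ to the complex subspace $T_zX$. So the flow $\rho_t$ of $-Z$ does not increase $|z|$, and is defined for all $t\geq0$. It commutes with complex conjugation and satisfies $\rho_t^*\omega=e^{-t}\omega$. For $e^{-t/2}r<\eta$, the map
\[\iota(z,w)=e^{t/2}\,\iota_0\bigl(\rho_t(z),e^{-t/2}w\bigr)\]
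has the required properties.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

In Sections \ref{sec:normal}--\ref{sec:B}, the data $X$, $K$, $\ell$ are as in Theorem~\ref{thm:B}. Let $\ell(x)$ be the intersection point, and put
\[U=S^n\setminus\{x\}\cong\RR^n,\qquad U'=S^k\setminus\{s_0\}\cong\RR^k.\]

\subsection{Normalising the family}\label{sec:normal}

We use the classical fact that composition
\[\Diff^c(U)\times O(n+1)\to\Diff(S^n)\]
is a weak homotopy equivalence \cite{ABK}. (Taking the derivative at $x$ fibres $\Diff(S^n)$ over the frame bundle of $S^n$. The base retracts onto $O(n+1)$, and the fibre is equivalent to $\Diff^c(U)$.) So $\alpha$ has a representative $\phi'_s\circ o_s$ with $\phi'_s\in\Diff^c(U)$ and $o_s\in O(n+1)$.

Dropping $o_s$ does not change the twists, because lifts of isometries commute with $\tau$. It does not change $S^N_\alpha$, because $(y,s)\mapsto(o_sy,s)$ extends over $D^{n+1}\times S^k$. After making the family constant near $s_0$, we may thus assume that
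\begin{equation}\label{eq:supp}
\Phi\text{ is the identity outside a compact subset of }U\times U'.
\end{equation}

\subsection{Action on $K$}

Choose a Weinstein neighbourhood $\{|\xi|<\delta\}\subset T^*S^n$ of $\ell$ in which $K$ is the fibre over $x$. (In any Weinstein neighbourhood, $K$ is given in cotangent coordinates near $x$ by $q=\nabla G(p)$, where $G$ and $\nabla G$ vanish at $0$. The Hamiltonian flow of a cut-off of $\pm G$ fixes the zero-section and straightens $K$ near $x$. Now shrink the neighbourhood.)

Recall the definition of the model twist \cite[Section 5a]{SeidelGraded}. It moves a nonzero covector $\xi$ a distance $\theta(|\xi|)$ along the unit-speed geodesic flow of the round metric, and is the antipodal map on the zero-section. We take $\theta$ to be affine near $0$, with $\theta(0)=\pi$, with $\theta'<0$ on $[0,\epsilon)$ and with $\theta=0$ on $[\epsilon,\infty)$. We take $\epsilon$ so small that every $\hat\phi_s$ maps $\{|\xi|\leq\epsilon\}$ into $\{|\xi|<\delta\}$.

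Let $B=\{\xi\in T^*_xS^n:|\xi|<\epsilon\}\subset K$, and let $b(\xi)$ be the base point of $\tau(\xi)$. In polar coordinates centred at $-x$, the map $b$ is radial with profile $\pi-\theta$. Hence $b\colon B\to U$ is a diffeomorphism. Define $\psi_s\in\Diff(K)$ to be $b^{-1}\phi_sb$ on $B$ and the identity elsewhere. It is smooth by \eqref{eq:supp}.

\begin{lma}\label{lma:action}
The families $\tau_\ell^{-1}\tau_{\ell\circ\phi_s}|_K$ and $\psi_s$ are homotopic through families of Lagrangian embeddings $K\to X$.
\end{lma}

\begin{proof}
Since $b$ is a diffeomorphism, the Lagrangian $\tau(B)$ is the graph of a closed one-form $\sigma$ on $U$, and $\tau|_B=\sigma\circ b$. The lift $\hat\phi_s$ fixes $T^*_xS^n$ pointwise. So on $B$ we have
\[\tau_{\phi_s}=\hat\phi_s\circ\sigma\circ b=(\phi_{s*}\sigma)\circ\phi_s\circ b,\qquad\quad \tau\circ\psi_s=\sigma\circ\phi_s\circ b,\]
while both $\tau_{\ell\circ\phi_s}$ and $\tau_\ell\circ\psi_s$ restrict to the inclusion on $K\setminus B$. Interpolate by setting
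\[\kappa_{s,t}=\bigl((1-t)\,\phi_{s*}\sigma+t\,\sigma\bigr)\circ\phi_s\circ b\quad\text{on }B,\]
and extending by the inclusion on $K\setminus B$. This map agrees with $\tau_\ell$ outside a compact subset of $B$, so it is smooth. It sends $B$ diffeomorphically onto the graph of a closed one-form on $U$ of norm less than $\delta$, and such a graph is disjoint from $K$. Hence $\kappa_{s,t}$ is a Lagrangian embedding, and $\tau_\ell^{-1}\kappa_{s,t}$ is the required homotopy.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:B}

Suppose that $\tau_\ell^{-1}\tau_{\ell\circ\phi_s}$ is nullhomotopic. We show that $S^N_\alpha\in\mathcal L_N$.

Restrict the nullhomotopy to $K$ and follow it by the homotopy of Lemma~\ref{lma:action}. This gives Lagrangian embeddings $j_q\colon K\to X$, $q\in\RR^{k+1}$, with $j_q=\psi_{q/|q|}$ for $|q|\geq1$. Let $J$ be their suspension from Lemma~\ref{lma:susp}, and put $W=K\times\{|q|\leq3\}$.

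Choose $r$ so large that $X(r)\times\Delta(r)\times\CC^k$ contains $W$ and $J(W)$. By Proposition~\ref{prp:emb}, we may regard this product as an open subset of
\[\CC^{n+1}\times\CC^k=T^*\RR^N=T^*S^N\setminus\Lambda,\]
which meets the zero-section exactly in its real points. In particular, $W$ is a compact codimension-zero submanifold of the zero-section. Put
\[\Sigma=(S^N\setminus W)\cup J(W).\]

The two pieces are disjoint. Indeed, if $J(y,q)$ is real then $p(y,q)=0$, so $|q|>1$, so $j_q(y)\in K$ and $J(y,q)\in W$. On the collar $2\leq|q|\leq3$ of $W$, the map $J$ is the diffeomorphism
\[(y,q)\mapsto(\psi_{q/|q|}(y),q).\]
Thus $\Sigma$ is a closed embedded Lagrangian submanifold of $T^*S^N$. It coincides with the zero-section near $\Lambda$, so it meets $\Lambda$ once, transversely.

It remains to identify $\Sigma$. It is obtained by cutting $S^N$ along $\partial W\cong K\times S^k$ and regluing by $(y,s)\mapsto(\psi_s(y),s)$. This map is supported in $B\times U'$, where $b$ conjugates it to $\Phi$. By \eqref{eq:supp}, both $\Sigma$ and $S^N_\alpha$ therefore arise from $S^N$ by cutting along a copy of $U\times U'\cong\RR^{N-1}$ and regluing by the compactly-supported map $\Phi$.

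Thicken each copy to an embedding $U\times U'\times\RR\to S^N$, so that $\Phi$ glues the negative side to the positive side. The disc theorem \cite{Palais} says that two embeddings $\RR^N\to S^N$ can be made to agree on any given ball by composing one of them with a diffeomorphism of $S^N$, possibly reversing orientation. Take a ball whose interior contains $\operatorname{supp}\Phi\times\{0\}$. The resulting diffeomorphism matches the two regluings, so $\Sigma\cong S^N_\alpha$ and $S^N_\alpha\in\mathcal L_N$.\qed

\subsection{Proof of Theorem \ref{thm:A}}

If $n=1$ then $\Diff^c(U)$ is contractible, so $S^N_\alpha$ is standard by Section~\ref{sec:normal} and the hypothesis never holds. Assume that $n\geq2$.

We first prove (2) for $m\geq2$. Let $\ell$ parametrise $L_a$, and let $K$ be a neighbouring sphere $L_{a\pm1}$. Since $g$ changes sign at each root, one of these two spheres lies in $\RR\times\RR^n$ and the other in $\RR\times i\RR^n$. They meet in a single point, where their tangent spaces are $0\times\RR^n$ and $0\times i\RR^n$, so they are transverse.

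If necessary, multiply $z_1,\dots,z_n$ by $i$ to make $K$ real. This change of coordinates is unitary, and the equation of $A^n_m$ remains of the real form
\[z_1^2+\dots+z_n^2=\pm g(z_0).\]
Now $K$ is the part of the real locus lying over a bounded component of $\{t\in\RR:\pm g(t)\geq0\}$. It is thus a compact component of the real locus, and $H^1(K;\RR)=0$ because $n\geq2$. Theorem~\ref{thm:B} applies.

For (1), suppose that $\tau^{-1}\tau_{\phi_s}$ is nullhomotopic in $\Symp^c(T^*S^n)$. Conjugation by a fibrewise dilation moves the support of the nullhomotopy as close to the zero-section as we like. Dilations commute with cotangent lifts, so the only effect on the family is to rescale the profile $\theta$. We can then copy the nullhomotopy into a Weinstein neighbourhood of $L_1\subset A^n_2$, contradicting the case just proved.

Finally, (2) for $m=1$ is the same statement as (1). The affine quadric $A^n_1$ is symplectomorphic to $T^*S^n$, with $L_1$ corresponding to the zero-section, and after composing with a cotangent lift this identification extends $\ell$.\qed

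\section{Open questions}

The argument needs the real component $K$ both to record the reparametrisation and to carry it into $\RR^N$. It therefore leaves the following undecided.

\begin{quest}
Does the conclusion of Theorem~\ref{thm:B} hold for every Lagrangian sphere in every smooth affine hypersurface, with no real structure and no second Lagrangian?
\end{quest}

\end{document}
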